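\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\smallskip\noindent{\it #1: \ }}{\hfill$\square$\medskip}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\field}{{\bf k}}
\newcommand{\Z}{\mathbb{Z}}

\title{Face rings with prescribed Betti tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boij--S\"oderberg theory describes the Betti tables of modules up to a scalar multiple. We prove existence theorems for rings, with no multiple, in codimension three. If the differences of the shifts are fixed and the initial degree is large, then a pure diagram is the Betti table of a Cohen--Macaulay algebra, and even of a face ring, if and only if its entries are integers. In the same range, almost every integral table allowed by Boij--S\"oderberg theory is the Betti table of a face ring. In each codimension greater than three, infinitely many degree types occur for no Cohen--Macaulay face ring with a pure resolution. The constructions apply the absorption method of design theory to the Alexander dual complex.
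\end{abstract}

\section{Introduction}
This paper is about the existence of rings, and especially face rings, that attain the multiplicity bounds of Herzog, Huneke, and Srinivasan, or that have a prescribed Betti table.

Let $S$ be a standard graded polynomial ring over a field $\field$, and let $S/I$ be a graded Cohen--Macaulay (CM) quotient of codimension $c$. Its {\bf Betti table} has entries $\beta_{i,j}=\dim\operatorname{Tor}^S_i(S/I,\field)_j$. Write $m_i$ and $M_i$ for the least and the greatest $j$ with $\beta_{i,j}\neq0$. The multiplicity conjecture \cite{HS}, now a theorem of Eisenbud and Schreyer \cite{ES}, states that
\begin{equation}\label{mult}
m_1\cdots m_c/c!\ \le\ e(S/I)\ \le\ M_1\cdots M_c/c!,
\end{equation}
and either bound is attained exactly when the resolution is {\bf pure}, that is, $m_i=M_i$ for all $i$.

This follows from a stronger statement conjectured by Boij and S\"oderberg \cite{BS} and proved in \cite{ES}. For positive integers ${\bf d}=(d_1<\cdots<d_c)$, the {\bf pure diagram} $\pi({\bf d})$ is the table whose nonzero entries are
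\begin{equation}\label{HK}
\beta_{0,0}=1,\qquad \beta_{i,d_i}=\prod_{j\neq i}\frac{d_j}{|d_j-d_i|}\quad(1\le i\le c).
\end{equation}
By Herzog and K\"uhl \cite{HK}, this is the only possible Betti table of a CM ring whose resolution is pure with shifts ${\bf d}$. We call $(d_2-d_1,\ldots,d_c-d_{c-1})$ the {\bf degree type}. The Betti table of any CM ring $S/I$ is a convex combination of pure diagrams. Conversely, some multiple of each rational convex combination is the Betti table of a module. A ring has $\beta_{0,0}=1$, so no multiple may be taken, and the theory leaves the following question open.

\begin{problem}\label{problem}
Which integral convex combinations of pure diagrams are Betti tables of CM rings, or of CM face rings? In particular, for which shifts is equality in {\rm (\ref{mult})} possible?
\end{problem}

For $c\le2$ the Hilbert--Burch theorem gives the answer. For face rings with pure resolutions the problem goes back to Bruns and Hibi \cite{BH}. Novik and Swartz \cite{NS} restricted the CM-connectivity sequences of such rings, and observed that a matroid complex has a pure resolution exactly when it is dual to a perfect matroid design. Thus a Steiner system $S(2,b,n)$ yields the shifts $(n-b,n-1,n)$, and Wilson's theorem \cite{Wilson} supplies face rings of degree type $(b-1,1)$. Terai and Yoshida \cite{TY} obtained degree type $(1,2)$ from Buchsbaum complexes of Hanano. Carey and Katzman \cite{CK} realized every degree type by a face ring, but without requiring the CM property. Even for modules there are obstructions beyond integrality \cite{Erman,EES}.

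We show that in codimension three and large degree, integrality is the only obstruction to a pure resolution.

\begin{theorem}\label{pure}
Fix positive integers $e_1,e_2$. For all sufficiently large $D$, the following are equivalent for ${\bf d}=(D,\,D+e_1,\,D+e_1+e_2)$.
\begin{enumerate}
\item The entries of $\pi({\bf d})$ are integers.
\item Some CM ring $S/I$ has a pure resolution with shifts ${\bf d}$.
\item There is a simplicial complex whose face ring, over every field, is CM and has a pure resolution with shifts ${\bf d}$.
\end{enumerate}
\end{theorem}

To our knowledge, even the implication from 1 to 2 is new for general $(e_1,e_2)$. The same method goes well beyond pure resolutions. Let ${\cal P}(n,w)$ be the convex hull of the diagrams $\pi({\bf d})$ with $n-w\le d_1<d_2<d_3\le n$. This polytope contains the Betti table of every CM ring of codimension three with $n-w\le m_1$ and $M_3\le n$.

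\begin{theorem}\label{interior}
Fix $w\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Suppose that an integral table is a convex combination of all the diagrams defining ${\cal P}(n,w)$, each with coefficient at least $\varepsilon$. Then there is a simplicial complex whose face ring, over every field, is CM and has this Betti table.

Consequently, the proportion of integral points of ${\cal P}(n,w)$ that are Betti tables of CM face rings tends to $1$ as $n\to\infty$.
\end{theorem}

For face rings, Theorem \ref{pure} cannot be extended to higher codimension.

\begin{theorem}\label{higher}
If $c\ge4$ and $e\ge4$, then no CM face ring of codimension $c$ has a pure resolution of degree type $(1,e,1,\ldots,1)$. Hence CM face rings of codimension $c$ realize all degree types if and only if $c\le3$.
\end{theorem}

To prove the existence theorems we build the Alexander dual complex from small pieces, called cells. Each cell makes a known contribution to the Betti table, and the ring becomes CM once every pair of vertices is an edge. This is a graph decomposition problem with a complication: a cell can be attached only along faces that are already present, and creating those faces uses up edges. We combine a face creation lemma with a decomposition theorem of Glock, K\"uhn, Lo, Montgomery, and Osthus \cite{GKLMO}, and with absorbers in the style of \cite{BKLO,DP}. Cells that advance one vertex at a time are a form of Walkup's handle addition \cite{Walkup}.

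Section 2 introduces cells and reduces Theorems \ref{pure} and \ref{interior} to a completion theorem. Section 3 shows how to create faces, and Section 4 proves the completion theorem. Section 5 contains the proof of Theorem \ref{higher}.

\section{Cells and Betti numbers}
Let $V=[n]\cup\{z\}$. For a simplicial complex $\Sigma$ on $V$, let $J_\Sigma$ be the ideal generated by the monomials $\prod_{v\in V-F}x_v$ with $F\in\Sigma$. It is the face ideal of the Alexander dual of $\Sigma$, and its codimension is at least three exactly when all pairs in $V$ are edges of $\Sigma$. For any table, abbreviate $\beta_{i,n-j}$ to $\beta_i[j]$. The dual form of Hochster's formula \cite{ER} gives, for $S/J_\Sigma$ and $i\ge1$,
\begin{equation}\label{hochster}
\beta_i[j]=\sum_{\sigma\in\Sigma,\ |\sigma|=j+1}\dim\tilde H_{i-2}(\lk_\Sigma\sigma;\field).
\end{equation}
The link of a non-face is void and has no homology. We write $z\cup F$ for $\{z\}\cup F$.

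Fix $w$. A {\bf type} is a triple $T=(k,a,b)$ of integers with $0\le k<a<b\le w$. Put $r=a-k$, $s=b-a$, and $h_T=rs(r+s)/2$.

\begin{definition}{\rm
A {\bf cell} of type $T$ is one of the following pairs of complexes $Q\subset P$. The facets of $Q$ are called {\bf roots}.
\begin{itemize}
\item The {\bf star cell} has as vertices a $(k+1)$-set $Y$, called the {\bf apex}, and $v_1,\ldots,v_{r(s+1)}$. The facets of $P$ are $Y\cup\{v_{is+1},\ldots,v_{is+r+s}\}$ for $0\le i<r$. The roots are $Y\cup\{v_{jr+1},\ldots,v_{(j+1)r}\}$ for $0\le j\le s$.
\item The {\bf path cell}, defined for $k=0$, has vertices $v_0,\ldots,v_{a(s+1)}$. The facets of $P$ are $\{v_{is},\ldots,v_{is+b}\}$ for $0\le i<a$. The roots are $\{v_{ja},\ldots,v_{(j+1)a}\}$ for $0\le j\le s$.
\end{itemize}
The {\bf graph of the cell} consists of the edges of $P$ that are not in $Q$.}
\end{definition}

Root $j$ is properly contained in facet $i=\min(\lfloor jr/s\rfloor,r-1)$. In both cases $P$ is built from $r$ simplices of size $b+1$, glued one at a time along faces of size $a+1$. Likewise, $Q$ is built from $s+1$ simplices of size $a+1$, glued along faces of size $k+1$. Counting edges shows that the graph of the cell has $h_T$ edges. Note also that every clique of $Q$ is a face of $Q$.

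Fix a {\bf main type} $T_0=(0,a_0,b_0)$ with $\gcd(a_0,b_0)=1$. Cover $[n]$ by distinct $b_0$-sets so that each meets at most one other, and at most $w^2$ pairs of them meet. The cone with apex $z$ over the complex they generate is called a {\bf base}.

A cell with vertices in $V$ may be {\bf attached} to $\Sigma$ if no edge of its graph is in $\Sigma$ and one of the following holds:
\begin{itemize}
\item[(A)] it does not contain $z$, and $z\cup R\in\Sigma$ for each root $R$;
\item[(B)] it is a star cell of type $T_0$ with apex $\{z\}$, and each root is a non-maximal face of $\Sigma$.
\end{itemize}
Then $\Sigma\cap P=Q$, and the result of the attachment is $\Sigma\cup P$.

\begin{lemma}\label{betti}
Consider a base made of $y$ sets, with $x_a$ pairs of sets meeting in exactly $a\ge1$ elements. Let $\Sigma$ be obtained from it by attaching $u_T$ cells of each type $T$, and suppose that all pairs in $V$ are edges of $\Sigma$. Then $S/J_\Sigma$ is CM of codimension three. Apart from $\beta_{0,0}$ and $\beta_3[0]$, its Betti table is the sum of the following contributions.
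\begin{enumerate}
\item The base contributes $y$ to $\beta_1[b_0]$ and $x_a$ to $\beta_2[a]$.
\item Each cell of type $(k,a,b)$ contributes $a-k$ to $\beta_1[b]$, $b-k$ to $\beta_2[a]$, and $b-a$ to $\beta_3[k]$.
\end{enumerate}
\end{lemma}

\begin{pf}
We apply Mayer--Vietoris sequences to links. Suppose a simplex $F$ is glued to a complex along a single face $G$ that is non-maximal in both. This adds one dimension to $\tilde H_{-1}(\lk F)$ and one to $\tilde H_0(\lk G)$, and changes no other link homology. This computes all link homology of the base, of $P$, and of $Q$, and it gives the first contribution.

Let a cell be attached to a complex $\Gamma$, and let $|\sigma|\ge2$. We claim that the maps from $\tilde H_*(\lk_Q\sigma)$ to $\tilde H_*(\lk_P\sigma)$ and $\tilde H_*(\lk_\Gamma\sigma)$ vanish. The source is nonzero in only two cases. If $\sigma$ is a root, the source lies in degree $-1$, and $\sigma$ is non-maximal in $P$ and $\Gamma$. If $\sigma$ is the apex of a star cell with $k\ge1$, then $\lk_P\sigma$ is acyclic, and by (A) the inclusion into $\lk_\Gamma\sigma$ factors through a cone with apex $z$. This proves the claim. Hence the attachment increases $\dim\tilde H_i(\lk\sigma)$ by
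$$\dim\tilde H_i(\lk_P\sigma)+\dim\tilde H_{i-1}(\lk_Q\sigma).$$
Since $(r-1)+(s+1)=b-k$, this gives the second contribution for faces of size at least two.

The base, $P$, and $Q$ are acyclic, so $\Sigma$ is acyclic. The same exact sequences show that vertex links have no homology above degree one. Finally, $\Sigma-v$ is connected for every vertex $v$. The link of $v$ is nonempty, and the exact sequence $\tilde H_1(\Sigma)\to\tilde H_0(\lk v)\to\tilde H_0(\Sigma-v)$ shows that it is connected. So faces of size at most one contribute only to $\beta_3[0]$. By (\ref{hochster}) the projective dimension is at most three, while the codimension is at least three.
\end{pf}

The following completion theorem is proved in Section 4.

\begin{theorem}\label{completion}
Fix $w$, $T_0$, and $\varepsilon>0$. Let $n$ be sufficiently large, and let $\Sigma_0$ be a base. For each type $T=(k,a,b)$ with $a\le a_0$, let $u_T\ge0$ be an integer. Suppose that $u_{T_0}\ge\varepsilon n^2$ and that $\sum u_Th_T$ is the number of non-edges of $\Sigma_0$. Then one can attach to $\Sigma_0$ exactly $u_T$ cells of each type $T$, so that all pairs in $V$ become edges.
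\end{theorem}

To apply it, recall the Herzog--K\"uhl equations \cite{HK}. Every table $\beta$ in ${\cal P}(n,w)$ satisfies
\begin{equation}\label{moments}
p(n)=\sum_j\bigl(\beta_1[j]-\beta_2[j]+\beta_3[j]\bigr)\,p(j)
\end{equation}
for all polynomials $p$ of degree at most two. For the contribution of one cell of type $T$, the right-hand side equals $0$ when $\deg p\le1$, and equals $h_T$ when $p(j)=\binom j2$.

\begin{lemma}\label{reduction}
Let $n$ be large, let $\beta\in{\cal P}(n,w)$ be integral, and let $u_T\ge0$ be integers indexed as in Theorem \ref{completion}, with $u_{T_0}\ge\varepsilon n^2$. Let $\beta'$ be $\beta$ minus the contributions of $u_T$ cells of each type $T$. Suppose that
$$\beta'_1[b]=0\ \ (b\ne b_0),\qquad \beta'_3[k]=0\ \ (k\ge1),\qquad 0\le\beta'_2[a]<w\ \ (\mbox{all }a),$$
and that $\beta'_2[a]=0$ for $a\ge b_0$. Then $\beta$ is the Betti table of a CM face ring, for one complex and every field.
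\end{lemma}

\begin{pf}
Put $y=\beta'_1[b_0]$ and $x_a=\beta'_2[a]$. Equation (\ref{moments}) with $p(j)=j$ gives $n=b_0y-\sum ax_a$. So there is a base on $V$ with parameters $y$ and $x_a$. With $p(j)=\binom j2$, the equation says that this base has $\sum u_Th_T$ non-edges. Theorem \ref{completion} and Lemma \ref{betti} give a CM face ring whose table agrees with $\beta$, except possibly at $\beta_3[0]$. That entry agrees as well, because both tables have alternating sum zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{pure}]
We need only show that 1 implies 3. Write ${\bf d}=(n-b,n-a,n)$ and $\beta=\pi({\bf d})$. By (\ref{moments}), $n=b\beta_1[b]-a\beta_2[a]$, so $g=\gcd(a,b)$ divides $n$. The diagram $\pi({\bf d}/g)$ has the same entries as $\pi({\bf d})$. Replacing each variable by a product of $g$ new variables multiplies all shifts of a face ring by $g$ and preserves the CM property. We may therefore assume that $g=1$.

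Take $w=b$, $T_0=(0,a,b)$, $u_{T_0}=\lfloor\beta_2[a]/b\rfloor$, and all other $u_T=0$. Since $\beta_2[a]=n(n-b)/(a(b-a))$, Lemma \ref{reduction} applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{interior}]
Take $T_0=(0,w-1,w)$, so that all types are allowed. For $T=(k,a,b)$ let $\pi_T=\pi(n-b,n-a,n-k)$, and write the given table as $\sum\lambda_T\pi_T$. By (\ref{HK}), $\pi_T$ equals $n^2/(2h_T)$ times the contribution of a cell of type $T$, up to an error $O(n)$. Start with $u_T=\lfloor\lambda_Tn^2/(2h_T)\rfloor$. Then all entries of $\beta'$ are $O(n)$. Make three rounds of corrections, in this order.
\begin{enumerate}
\item For $1\le k\le w-2$, change $u_{(k,k+1,k+2)}$ so that $\beta'_3[k]=0$.
\item For $2\le b<w$, change $u_{(0,1,b)}$ so that $\beta'_1[b]=0$.
\item For $1\le a<w$, change $u_{(0,a,w)}$ so that $0\le\beta'_2[a]<w$.
\end{enumerate}
These are possible because the cells in question contribute $1$, $1$, and $w$ to the respective entries. No correction disturbs an earlier one, and each has size $O(n)$. So all $u_T$ remain of order $n^2$, and Lemma \ref{reduction} applies.

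For the last assertion, the equations (\ref{moments}) cut out an affine space of dimension $3(w-2)$. Its integral points form a translate of a lattice independent of $n$; there is at least one, namely $\pi_{(0,1,2)}$. The polytopes $n^{-2}{\cal P}(n,w)$ converge to the convex hull of the cell contributions divided by $2h_T$. This limit also has dimension $3(w-2)$, since the contributions along a maximal chain of types are linearly independent. The combinations with all $\lambda_T\ge\varepsilon$ form a homothetic copy of ${\cal P}(n,w)$ with ratio $1-\varepsilon\binom{w+1}3$. Count lattice points as $n\to\infty$, and then let $\varepsilon\to0$.
\end{pf}

\section{Creating faces}
Fix a base $\Sigma_0$. All complexes below are obtained from it by attaching cells, and in this section we attach cells only by rule (B). From now on, constants in $O(\cdot)$ depend only on $w$ unless a subscript indicates otherwise.

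A {\bf carrier} is an $a_0$-set $C\subset[n]$ such that $z\cup C$ is a non-maximal face. For each $v\in[n]$ fix a carrier $C_v\ni v$ of $\Sigma_0$. Each vertex lies in $O(1)$ of the sets $C_v$. In each $b_0$-set of the base that meets no other, choose one $a_0$-subset and call it a {\bf spare set}. The spare sets are disjoint carriers, and for large $n$ there are at least $n/(2w)$ of them. Put $L=(2a_0+1)(b_0-a_0)$.

\begin{lemma}\label{join}
Let $C,C'$ be carriers, let $\emptyset\neq G\subseteq C$, and let $v\in C'-G$ be adjacent to no vertex of $G$. Let $Z_1,\ldots,Z_L$ be spare sets such that the sets in the list $C\cup C',Z_1,\ldots,Z_L$ are disjoint and no edge joins two of them. Then by attaching cells one can obtain a carrier $C''$ such that
$$G\subseteq C''\subseteq G\cup Z_1\cup\cdots\cup Z_L$$
and $z\cup C''\cup\{v\}$ is a face. Each new edge joins $v$ to $G$, or joins two different sets in the list.
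\end{lemma}

\begin{pf}
Attach a star cell whose first root is $z\cup C$ and whose other roots come from $b_0-a_0$ unused sets $Z_i$. Its first facet contains $z\cup C$ and a vertex of the second root. Replacing any element of $C$ by that vertex therefore gives a new carrier. After at most $a_0$ such steps we reach a carrier $C''\supseteq G$ whose other elements lie in the spare sets just used. With further spare sets, turn $C'$ in the same way into a carrier $C'''\ni v$ whose other elements lie in those spare sets.

Since $v$ has no neighbor in $G$, we have $v\notin C$ and $G\cap C'=\emptyset$. So the cells of the first process avoid $C'''$, and those of the second avoid $C''$. Hence no edge joins $C''$ to $C'''$. Attach one more star cell. Its first root is $z\cup C''$, its second root is $z\cup C'''$ with $v$ listed first, and its remaining roots come from unused spare sets. Its first facet contains $z\cup C''\cup\{v\}$.
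\end{pf}

A {\bf request} is a sequence $X_1,\ldots,X_m$ of subsets of $[n]$ such that $|X_1|=1$ and
$$X_{i+1}=G_i\cup\{v_i\},\quad \emptyset\ne G_i\subseteq X_i,\quad |G_i|\le a_0,\quad v_i\notin X_1\cup\cdots\cup X_i.$$
Its {\bf graph} is the union of the cliques on the sets $X_i$. It is {\bf served} when all $z\cup X_i$ are faces. A set of at most $a_0+1$ vertices, such as a single edge, is regarded as a request by adding its elements one at a time. The {\bf load} of a family of requests at a vertex is the total number of their terms that contain it.

Call a graph $R$ on $[n]$ {\bf $\rho$-rich} if, for every $U\subset[n]$ with $|U|\le(L+2)a_0$, at least $\rho n$ spare sets are disjoint from $U$ and completely joined to $U$ in $R$.

\begin{lemma}\label{serve}
Let $\delta>0$ be sufficiently small in terms of $\rho$ and $w$, and let $n$ be large. Consider a $\rho$-rich graph $R$ and a family of requests with load at most $\delta n$ at every vertex. Suppose that the current complex, $R$, and the graphs of the requests are pairwise edge-disjoint. Then all the requests can be served. The new edges are those of the requests, together with a subgraph of $R$ of maximum degree $O(\sqrt\delta\,n)$.
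\end{lemma}

\begin{pf}
Treat the requests one after another. In each, pass from $X_i$ to $X_{i+1}$ by Lemma \ref{join}, with $G=G_i$, $v=v_i$, and $C'=C_{v_i}$. For $i=1$, let $C$ be the fixed carrier of the vertex of $X_1$. For $i>1$, let $C$ be an $a_0$-set containing $G_i$ inside the set $C''\cup\{v_{i-1}\}$ produced by the previous step. There are at most $\delta n^2$ steps in all. We must choose the spare sets for each.

Call a spare set heavy once it has been chosen at least $\sqrt\delta\,n$ times. At most $L\sqrt\delta\,n$ spare sets are ever heavy, and we never choose a heavy one. A vertex takes part in a step only if it lies in the fixed carrier of a vertex of $X_i\cup X_{i+1}$, or in a spare set chosen for this step or the previous one. So it takes part in $O(\sqrt\delta\,n)$ steps. Hence the used edges of $R$ always form a graph of maximum degree $O(\sqrt\delta\,n)$.

To choose $Z_j$, apply richness to $U=C\cup C'\cup Z_1\cup\cdots\cup Z_{j-1}$. Of the $\rho n$ candidates, only $O(\sqrt\delta\,n)$ are heavy or joined to $U$ by a used edge. Any other candidate will do.
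\end{pf}

\section{Absorption and the completion theorem}
We use the following case of \cite[Corollary 1.6]{GKLMO}. A {\bf decomposition} of a graph is a partition of its edge set.

\begin{theorem}\label{decomp}
For each $\chi$ there is $\gamma(\chi)>0$ with the following property. Let $F$ be a $\chi$-colorable graph whose degrees have greatest common divisor $1$, and let $N$ be sufficiently large in terms of $F$. If $G$ has $N$ vertices and minimum degree at least $(1-\gamma(\chi))N$, and $|E(F)|$ divides $|E(G)|$, then $G$ decomposes into copies of $F$.
\end{theorem}

It is essential below that $\gamma$ does not depend on the size of $F$. We need two constructions. The first allows us to decide, at the very end, whether to cover a given set of $h:=h_{T_0}$ edges.

\begin{lemma}\label{absorber}
Let $E$ be a graph with $h$ edges and no isolated vertices. On some set of $O(1)$ vertices containing $V(E)$, there are a graph $W$ and a family $\cal R$ of $(a_0+1)$-sets with the following properties.
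\begin{enumerate}
\item The graph $W$ and the cliques on the members of $\cal R$ are pairwise edge-disjoint, and none has an edge inside $V(E)$.
\item Both $W$ and $W\cup E$ decompose into graphs of path cells of type $T_0$ whose roots belong to $\cal R$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $H$ be the graph of the path cell of type $T_0$, taken on all vertices of the cell. We first construct $W$ and $\cal R$ with $H$ in place of $E$. Let $E_v$ be the set of edges of $H$ at $v$. For $t\in\{0,1\}^{E(H)}$, place a copy of the cell by the map
$$\phi_t(v)=\bigl(v,\ t|_{E(H)-E_v}\bigr),$$
and identify $H$ with $\phi_0(H)$. For $v\ne v'$, the pair $\{\phi_t(v),\phi_t(v')\}$ records exactly $v$, $v'$, and the restriction of $t$ to the complement of $E_v\cap E_{v'}$. So the image of an edge of $H$ belongs to exactly two copies, one with $t$ of even weight and one with $t$ of odd weight. The image of any other pair, such as a pair in a root, belongs to one copy only.

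Let $W$ be the union of the graphs $\phi_t(H)$ with $t\ne0$ of even weight. Then $W\cup H$ is the union of those with $t$ of odd weight. Let $\cal R$ consist of the roots of all copies with $t\ne0$. Two roots of one path cell share at most one vertex, so both properties follow.

Now let $E$ be arbitrary, and put $s=b_0-a_0$. A vertex of the path cell that lies in $p$ facets and $q$ roots has degree $ps-(q-1)a_0$ in $H$. Thus $v_0$ has degree $s$, and $v_{a_0}$ has degree congruent to $-a_0$ modulo $s$. So the degrees of $H$ have greatest common divisor $1$.

Take a large complete graph on $O(1)$ vertices including $V(E)$. Delete all edges inside $V(E)$, and then fewer than $h$ further edges, to get a graph $W_1$ whose number of edges is divisible by $h$. By Theorem \ref{decomp}, both $W_1$ and $W_1\cup E$ decompose into copies of $H$. Apply the first construction to every copy in each decomposition, with new auxiliary vertices each time. Let $W$ be the union of $W_1$ and all the resulting graphs, and let $\cal R$ be the union of the resulting families. To decompose $W$ or $W\cup E$, use the odd cells for the copies in the relevant decomposition, and the nonzero even cells for the copies in the other one.
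\end{pf}

The second construction covers many edges at the cost of few requests. Put $\chi_0=w^2+w$.

\begin{lemma}\label{bulk}
Let $T=(k,a,b)$ have $a\le a_0$, and let $M>w$ be a prime. There is a $(\chi_0+1)$-colorable graph $F_T$, whose degrees have greatest common divisor $1$, that decomposes into graphs of requests and graphs of some number $m_T$ of star cells of type $T$, so that:
\begin{enumerate}
\item every root of these cells is a term of one of the requests;
\item every vertex has degree at least $M^2$ and load $O(M)$;
\item $|E(F_T)|=m_T\,(h_T+O(1/M))$.
\end{enumerate}
\end{lemma}

\begin{pf}
Take a $(k+1)$-set $Y$ and $r$-sets $A_{j,i}$ for $0\le j\le s$ and $i\in\Z_M$, all disjoint. For each $(i,t)\in\Z_M^2$, take a star cell with apex $Y$ and roots $Y\cup A_{j,i+jt}$, $0\le j\le s$. Two of the sets $A_{j,i}$ lie together in at most one cell, so the graphs of these $M^2$ cells are edge-disjoint. All roots are terms of a single request of length $O(M)$: build $Y$, and then add each $A_{j,i}$ to $Y$ one vertex at a time. The graph of this request is the union of the cliques on the roots. Let $K$ be its union with the graphs of the cells. Then $K$ has a proper coloring by $\Z_{\chi_0}$: give the vertices of $Y$ their own colors, and color a vertex of $A_{j,i}$ according to $j$ and its position.

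Number the vertices of $K$ and embed them in $\Z_{\chi_0}\times\Z_N$, for a large $N$, by sending vertex number $l$ to the pair consisting of its color and $2^l$. Different ordered pairs of distinct vertices have different differences. So the translates of $K$ are edge-disjoint, and their union is properly colored by the first coordinate. Each vertex plays each role in $K$ once, so it has degree $2|E(K)|\ge M^2$ and load $O(M)$. Finally, add one edge between two vertices of the same color, as a further request. Now two degrees differ by one, and one more color suffices. Part 3 holds because $|E(K)|=M^2h_T+O(M)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{completion}]
Let $\chi_1\ge 2$ be an integer with $1/\chi_1\le\gamma(\chi_0+1)$. Choose $\eta>0$ small in terms of $w$ and $\varepsilon$, then a prime $M$ large in terms of $\eta$, and finally $n$ large in terms of $M$.

\medskip\noindent{\it Step 1: reserved edges.}
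Independently color each non-edge of $\Sigma_0$ red with probability $\eta$, or green with probability $2h\eta$, or leave it uncolored. By Chernoff's inequality, with high probability the colored edges have maximum degree $O(\eta n)$, and there are at least $h$ times as many green edges as red ones.

Fix $U$ with $|U|\le(L+2)a_0$. All but $O(1)$ spare sets are disjoint from $U$ and have no neighbor in $U$ in the base. Each of these is completely joined to $U$ in red with probability at least $\eta^{(L+2)a_0^2}$, and these events are independent. Chernoff's inequality and a union bound over $U$ show that, with high probability, the red graph is $\rho$-rich for some $\rho=\rho(\eta,w)>0$. Fix a coloring with all these properties.

List the colored edges so that any two red edges are separated by at least $h$ green ones. A {\bf group} is a set of $h$ edges contained in $h+1$ consecutive terms of the list. Each edge lies in $O(1)$ groups. Moreover:
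\begin{itemize}
\item[$(*)$] If some red edges are deleted and the number of remaining colored edges is divisible by $h$, then the remaining edges can be partitioned into groups.
\end{itemize}
Indeed, cut the remaining list into runs of length $h$. Each run skips at most one deleted edge.

\medskip\noindent{\it Step 2: absorbers.}
For each group $E$ we embed in $[n]$ a pair $(W_E,{\cal R}_E)$ from Lemma \ref{absorber}, keeping $V(E)$ fixed. We require all graphs $W_E$, all cliques on members of the families ${\cal R}_E$, the colored graph, and $\Sigma_0$ to be pairwise edge-disjoint. Call their edges occupied.

Place the auxiliary vertices one at a time. Avoid vertices that have already been used as auxiliary vertices at least $\sqrt\eta\,n$ times. Since there are $O(\eta n^2)$ groups, this excludes $O(\sqrt\eta\,n)$ vertices. It also keeps the maximum degree of the occupied edges at $O(\sqrt\eta\,n)$. Further, avoid the vertices already placed in the current absorber and their neighbors along occupied edges. In total $O(\sqrt\eta\,n)<n$ vertices are excluded, so the embedding succeeds.

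Regard the members of all ${\cal R}_E$ as requests. Their load is $O(\sqrt\eta\,n)$, and the graph of unoccupied pairs is $1/(3w)$-rich. Serve them by Lemma \ref{serve}. This uses no colored edge and no edge of any $W_E$.

Let $G$ be the graph of pairs in $[n]$ that are not yet edges of the complex, are not colored, and lie in no $W_E$. Its complement has maximum degree $O(\eta^{1/4}n)$.

\medskip\noindent{\it Step 3: covering $G$.}
Take the graphs $F_T$ of Lemma \ref{bulk}. Let $F$ be a complete $\chi_1$-partite graph with equal parts, whose size is a large multiple of all the numbers $|E(F_T)|$. By Theorem \ref{decomp}, for each $T$ the graph $F$ decomposes into copies of $F_T$. Let $F^+$ be $F$ with one edge added inside a part. It is $(\chi_1+1)$-colorable, its degrees have greatest common divisor $1$, and its minimum degree is at least $M^2$. Since $\eta$ is small in terms of $\gamma(\chi_1+1)$, Theorem \ref{decomp} decomposes all but $O_M(1)$ edges of $G$ into copies of $F^+$.

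For each $T\ne T_0$, take the least number of the resulting copies of $F$ that contain at least $u_T$ cells when decomposed into copies of $F_T$. There are enough copies. Indeed, by Lemma \ref{bulk}(3), the corresponding copies of $F^+$ have in total at most
$$\sum_{T\ne T_0}u_Th_T+O(n^2/M)+O_M(1)\ \le\ \binom n2-\frac{\varepsilon n^2}{2}$$
edges, whereas $G$ has $\binom n2-O(\eta^{1/4}n^2)$ edges. Decompose all remaining copies of $F$ into copies of $F_{T_0}$. For each $T\ne T_0$, discard $O_M(1)$ cells so that exactly $u_T$ remain.

Consider the requests of all these copies of the graphs $F_T$. Add to them, as single-edge requests, the extra edge of each copy of $F^+$, the edges of the graphs of the discarded cells, and the $O_M(1)$ undecomposed edges of $G$. A vertex lies in at most $n/M^2$ copies of the graphs $F_T$, and in at most $n/M^2$ copies of $F^+$. So the load is $O(n/M)$. As $M$ is large in terms of $\rho$, Lemma \ref{serve} serves all these requests, with the red graph as $R$. The retained cells now satisfy (A), and we attach them. This covers all of $G$.

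\medskip\noindent{\it Step 4: the remaining edges.}
The non-edges now consist of some red edges, all green edges, and the edges of all the graphs $W_E$. We have attached exactly $u_T$ cells of each type $T\neq T_0$, and all other attached cells have type $T_0$. So the number of non-edges is divisible by $h$. The same holds for each $|E(W_E)|$. By $(*)$, the remaining colored edges can be partitioned into groups.

For each group $E$ of this partition, attach the path cells that decompose $W_E\cup E$. For every other group $E$, attach those that decompose $W_E$. They satisfy (A) by Step 2. All pairs are now edges, and counting edges shows that exactly $u_{T_0}$ cells of type $T_0$ were used.
\end{pf}

\begin{remark}{\rm
When $\gcd(a,b)=1$, we realize the shifts $(n-b,n-a,n)$ with $n+1$ vertices. At least $n$ are needed, and $n$ do not always suffice. With $n$ vertices and shifts $(n-3,n-1,n)$, the Alexander dual would consist of $n(n-1)/6$ triangles covering all pairs. This is a Steiner triple system, so $n$ would be odd. But the diagram is integral for all $n\equiv0,1\pmod 3$. It is the path cells that remove this kind of congruence on vertex degrees.}
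\end{remark}

\section{Higher codimension}
The obstruction in codimension four and above comes from an elementary inequality, for which we claim no novelty.

\begin{lemma}\label{edges}
If $I$ is a monomial ideal of codimension $c$, then the total Betti numbers of $S/I$ satisfy $2\beta_2\ge(c-1)\beta_1$.
\end{lemma}

\begin{pf}
The syzygies on the minimal monomial generators of $I$ are generated by those involving two generators. Choose $\beta_2$ of these that generate minimally. Fix a generator $\mu$, and let $J$ be generated by the others. The coefficients of $\mu$ in the chosen syzygies generate the proper ideal $J:\mu$. It contains $J$, which has codimension at least $c-1$. So at least $c-1$ chosen syzygies involve $\mu$. Now sum over $\mu$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{higher}]
For degree type $(1,e,1,\ldots,1)$ with $c,e\ge4$, formula (\ref{HK}) gives
$$\frac{\beta_2}{\beta_1}=\frac{d_1}{d_2}\prod_{j=3}^c\frac{d_j-d_1}{d_j-d_2}=\frac{d_1}{d_2}\cdot\frac{e+c-2}{e}<\frac{c+2}{4}\le\frac{c-1}{2},$$
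contrary to Lemma \ref{edges}.

For any fixed degree type, (\ref{HK}) is integral when $d_1$ is sufficiently divisible. So Theorem \ref{pure} realizes every degree type for $c=3$. For $c=2$, two squarefree monomials of degree $e$ in disjoint sets of variables realize degree type $(e)$. The case $c=1$ is trivial.
\end{pf}

\begin{remark}{\rm
Our answer to Problem \ref{problem} in codimension three is asymptotic. It does not cover small initial degrees, or non-pure tables near the boundary of ${\cal P}(n,w)$. Also, Lemma \ref{edges} uses the monomial structure in an essential way. We do not know whether Parts 1 and 2 of Theorem \ref{pure} remain equivalent in higher codimension.}
\end{remark}

\end{document}
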